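# Holonomy Algebras of Grassmann Structures and Path Geometries

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which Lie algebras occur as the holonomy algebra of the normal tractor connection of a real analytic Grassmann structure of type $(2,n)$ or of a quaternionic structure. The answer is a finite algebraic criterion, valid in every dimension and with no assumption on the holonomy representation. The same method determines the holonomy algebras of all hypercomplex and pseudo-hyperkähler manifolds. For completely reducible holonomy we obtain an explicit list. We then prove that a path geometry with arbitrary torsion and irreducible holonomy is either projective or has one of four holonomy algebras, all of which occur.

## 1 Introduction

Let $n\ge 2$. An almost Grassmann structure of type $(2,n)$ on a manifold $M^{2n}$ is encoded by its standard tractor bundle $\mathcal T$ of rank $n+2$, a subbundle $E\subseteq\mathcal T$ of rank $2$, and the normal tractor connection; see [9, Subsection 4.1.3]. We call it a *Grassmann structure* if the tractor curvature annihilates $E$. For $n\geq3$ this means that the torsion vanishes, and for $n=2$ it singles out the half-flat conformal structures of split signature. Replacing $\mathfrak{sl}(n+2,\mathbb R)$ by $\mathfrak{sl}(\frac n2+1,\mathbb H)$ gives quaternionic structures. Locally, Grassmann structures are the spaces of paths of torsion-free path geometries [9, Subsection 4.4.5].

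Guo [13] associates to every path geometry an almost Grassmann structure by a normal Fefferman-type construction. In the torsion-free case, the resulting structures are characterized by a pair of parallel tractors, that is, by a holonomy reduction to $SL(n+2,\mathbb R)\subseteq SL(n+3,\mathbb R)$. Single parallel tractors are studied in [12]. This leads to the question of which holonomy reductions exist at all. Earlier answers for related geometries require a definite or almost definite metric, or an irreducible representation.

| Article | Geometry | Holonomy algebras treated |
|---|---|---|
| [17] | torsion-free affine | irreducible |
| [4] | projective | irreducible |
| [3] | conformal | definite signature |
| [1] | conformal | irreducible and transitive |
| [2] | conformal | irreducible, Lorentzian signature |
| [6] | pseudo-hyperkähler | possible algebras in index 4 |

We answer the question for Grassmann and quaternionic structures without such assumptions. Let $\mathfrak h\subseteq\mathfrak{sl}(n+2,\mathbb C)$ be the complexification of the candidate algebra. For a plane $\mathbb E\subseteq\mathbb C^{n+2}$, we consider polynomial maps $\phi_k:\mathbb E^*\to\mathfrak h^{(k+2)}$ of degree $k$ into the prolongations of $\mathfrak h$, subject to the linear relations

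$$\iota_e\phi_k(a)=-k\,a(e)\,\phi_{k-1}(a),\qquad e\in\mathbb E,\ a\in\mathbb E^*. \tag{1}$$

The algebra $\mathfrak h$ comes with an ideal $\mathfrak h_\infty$ and an integer $d$, both computed from its symbol module. Our main result, Theorem 12, says that the candidate is a holonomy algebra if and only if, for generic $\mathbb E$, some solution $(\phi_0,\dots,\phi_d)$ of (1) generates $\mathfrak h/\mathfrak h_\infty$. Grassmann structures are assumed to be real analytic here. For quaternionic structures this is automatic.

The completely reducible holonomy algebras turn out to be the direct sums of special linear and symplectic algebras listed in Corollary 13. On the other hand, every trace-free linear Lie algebra is a quotient of a holonomy algebra (Corollary 14), so one cannot expect an explicit list in general. Theorem 6 gives the analogous criterion for hypercomplex manifolds, including pseudo-hyperkähler metrics of every signature. Finally, Theorem 16 treats irreducible holonomy of path geometries with torsion. Reducible holonomy of path geometries with torsion, and holonomy of general almost Grassmann structures, are not classified here.

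The difficulty in holonomy problems is that the Bianchi identities for the derivatives of the curvature are nonlinear, so that linear tests of Berger type are only necessary. We show that, in our setting, the holonomy algebra is generated by derivatives in null directions, which obey only linear identities (Theorem 4). Conversely, we realize solutions of these identities by a gluing construction that keeps the holonomy inside $\mathfrak h$ (Theorem 5). The link between the two is an extension result for finite-order solutions (Proposition 10).

Several ingredients are classical. That null derivatives determine a field is Penrose's idea of exact sets [20, Section 5.10]. The gluing is his nonlinear graviton construction [19], in the higher-dimensional form of [5, 14]; twistor methods were applied to holonomy problems by Bryant [7]. The cone of Section 5 is the Swann bundle [18, 22], and cones are used to compute tractor holonomy in [4].

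## 2 A Generation Theorem for Hypercomplex Connections

**Convention 1** We fix a complex vector space $\mathbb V$ and an antilinear map $\sigma:\mathbb V\to\mathbb V$ with $\sigma^2=\varepsilon=\pm1$. The endomorphisms commuting with $\sigma$ form a real general linear algebra if $\varepsilon=1$ and a quaternionic one if $\varepsilon=-1$. By $\mathfrak h\subseteq\mathfrak{gl}(\mathbb V)$ we denote a complex subalgebra stable under conjugation by $\sigma$, and by $\mathfrak h^\sigma$ its real form. Its prolongations are

$$\mathfrak h^{(k)}=\{\phi\in S^{k+1}\mathbb V^*\otimes\mathbb V:\ \phi(v_1,\dots,v_k,\cdot)\in\mathfrak h\text{ for all }v_i\},\qquad \mathfrak h^{(-1)}=\mathbb V.$$

The endomorphisms $\phi(v_1,\dots,v_k,\cdot)$ are called the *values* of $\phi$.

**Definition 2** A *hypercomplex connection* on a manifold $U$ consists of a vector bundle $\mathcal T$ modeled on $(\mathbb V,\sigma)$, a connection $\nabla$ on $\mathcal T$ commuting with $i$ and $\sigma$, and a real linear isomorphism $\theta^0:TU\to\mathcal T$ with $d^\nabla\theta^0=0$.

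Put $\theta^1=\sigma\theta^0$. Then $\theta=(\theta^0,\theta^1)$ identifies $TU\otimes\mathbb C$ with $\mathbb C^2\otimes\mathcal T$, and $\nabla$ induces a torsion-free connection on $TU$. This is the Obata connection of a hypercomplex structure if $\varepsilon=-1$, and of a para-hypercomplex structure if $\varepsilon=1$.

For $a=(a_0,a_1)\in\mathbb C^2$ we write $a\otimes u$ for the vector on which $\theta^i$ equals $a_iu$. For a tensor field $T$ we write $\nabla_aT$ for the tensor $u\mapsto\nabla_{a\otimes u}T$. Let $\kappa$ be the curvature of $\nabla$.

**Lemma 3** *There is a section $\mathcal R$ of $S^3\mathcal T^*\otimes\mathcal T$ such that*

$$\kappa(a\otimes u,b\otimes v)=(a_0b_1-a_1b_0)\,\mathcal R(u,v).$$

*Moreover, $\nabla_a^k\mathcal R$ is a section of $S^{k+3}\mathcal T^*\otimes\mathcal T$ for all $a$ and $k$.*

***Proof*** Evaluate $\kappa\wedge\theta=0$ on $a\otimes u$, $a\otimes v$, $b\otimes w$ with $a,b$ independent. The component along $b$ gives $\kappa(a\otimes u,a\otimes v)=0$. So $\kappa$ has the stated form, with $\mathcal R(u,v)=\mathcal R(v,u)$. The component along $a$ gives $\mathcal R(v,w)u=\mathcal R(u,w)v$.

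The second Bianchi identity on the same triple reads

$$(\nabla_{a\otimes u}\mathcal R)(v,w)=(\nabla_{a\otimes v}\mathcal R)(u,w). \tag{2}$$

Derivatives in the directions $a\otimes u$ and $a\otimes v$ commute, since $\kappa$ vanishes on this pair. Together with (2), this gives the last assertion. □

**Theorem 4** *Consider a real analytic hypercomplex connection on a connected manifold. At every point, the complexified holonomy algebra is generated by the values of the tensors $\nabla_a^k\mathcal R$, where $a\in\mathbb C^2$ and $k\ge0$.*

***Proof*** Let $\mathfrak k$ be the algebra generated by these values. By analyticity, the complexified holonomy algebra is spanned by the endomorphisms

$$(\nabla^k\mathcal R)(a^{(1)}\otimes u_1,\dots,a^{(k)}\otimes u_k)(v,w); \tag{3}$$

see [16, Section II.10]. We prove by induction on $k$ that they lie in $\mathfrak k$.

By the Ricci identity, interchanging two adjacent derivatives changes (3) by terms of two kinds. The first kind are commutators of endomorphisms (3) of order at most $k-2$. The second kind are endomorphisms (3) of order at most $k-2$, with the curvature acting on one argument. Both lie in $\mathfrak k$ by induction. Hence, modulo $\mathfrak k$, (3) is symmetric in the pairs $(a^{(i)},u_i)$.

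By (2), we may interchange $v$ with the vector $u_i$ of the innermost derivative. Modulo $\mathfrak k$, we may therefore interchange $v$ with any $u_i$. Thus (3) is symmetric in the $u_i$ alone, and consequently in the $a^{(i)}$ alone. By polarization, it is congruent to a linear combination of values of tensors $\nabla^k_a\mathcal R$. □

## 3 A Realization Theorem

Fix $p_0\in\mathbb V$ and put $p_1=\sigma p_0$. Let $\xi(\zeta,v)$ be a $\mathbb V$-valued holomorphic function near the circle $\{(\zeta,p_0+\zeta p_1):|\zeta|=1\}$. We denote differentiation in $v$ by $D$, and define the *periods* of $\xi$ by

$$\phi_k(a)=\frac1{2\pi i}\oint_{|\zeta|=1}(a_0+\zeta a_1)^k\,(D^{k+3}\xi)(\zeta,p_0+\zeta p_1)\,d\zeta,\qquad k\geq0. \tag{4}$$

We call $\xi$ *homogeneous* if it is independent of $\zeta$, defined on a cone, and homogeneous of degree one.

**Theorem 5** *Suppose that $D\xi$ takes values in $\mathfrak h$ and that the values of the periods of $\xi$ generate $\mathfrak h$. Then there is a real analytic hypercomplex connection with holonomy algebra $\mathfrak h^\sigma$.*

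*If $\xi$ is homogeneous and $p_0,p_1$ are independent, we can arrange in addition that $\theta^0=\nabla x_0$ for a section $x_0$ of $\mathcal T$ such that $x_0$ and $\sigma x_0$ are everywhere independent.*

***Proof*** *Step 1: reality.* The antiholomorphic involution

$$(\zeta,v)\mapsto\big(\varepsilon/\bar\zeta,\ (\varepsilon/\bar\zeta)\,\sigma v\big)$$

preserves the circle. It maps the graph of a function $Z(\zeta)$ to the graph of $Z^*(\zeta)=\zeta\,\sigma Z(\varepsilon/\bar\zeta)$. It maps the vertical vector field $\xi$ to a field $\xi^*$, which again has Jacobian in $\mathfrak h$ and is homogeneous if $\xi$ is.

The elements of $\mathbb C\xi+\mathbb C\xi^*$ whose periods generate $\mathfrak h$ form a nonempty Zariski open set. We may therefore assume that $\xi^*=-\xi$. Let $\Phi_t(\zeta,\cdot)$ be the flow of $\xi(\zeta,\cdot)$. For real $t$, the involution conjugates $\Phi_t$ to $\Phi_t^{-1}$.

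*Step 2: the coframe.* Let $\mathcal C$ be the Hölder algebra $C^{1,1/2}(S^1)$. Let $\mathcal C_+$ and $\mathcal C_-$ consist of the functions that extend holomorphically to the inner and to the outer disc of the Riemann sphere, respectively. Then $\mathcal C=\mathcal C_+\oplus\zeta^{-1}\mathcal C_-$. Consider the equation

$$Z_-=\Phi_t(\zeta,Z_+),\qquad Z_+\in\mathcal C_+\otimes\mathbb V,\quad Z_-\in\zeta\,\mathcal C_-\otimes\mathbb V. \tag{5}$$

Let $q_0,q_1$ be the Fourier coefficients of $1$ and $\zeta$ in $\frac12(Z_++Z_-)$. The linear map $(Z_+,Z_-)\mapsto(Z_--Z_+,q_0,q_1)$ is an isomorphism. By the implicit function theorem, for small $t$ the solutions of (5) near $p_0+\zeta p_1$ are parametrized by $q=(q_0,q_1)$ and depend holomorphically on $(t,q)$.

Since $D\xi\in\mathfrak h$, the Jacobian $D\Phi_t$ lies in $\exp\mathfrak h$ and is close to the identity. The implicit function theorem gives a unique factorization

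$$D\Phi_t(\zeta,Z_+)=h_-^{-1}h_+,\qquad h_\pm=\exp Y_\pm,$$

with small $Y_\pm\in\mathcal C_\pm\otimes\mathfrak h$ and $Y_+(0)+Y_-(\infty)=0$.

Let $d$ denote the exterior derivative in $q$. By (5), the forms $h_+dZ_+$ and $h_-dZ_-$ agree, so Liouville's theorem gives

$$h_+dZ_+=h_-dZ_-=\theta(\zeta)=\theta^0+\zeta\theta^1.$$

As $\theta^i=dq_i+O(t)$, the pair $(\theta^0,\theta^1)$ is a coframe.

*Step 3: the connection.* Put $B(u,v)=h_-D^2\Phi_t(h_+^{-1}u,h_+^{-1}v)$. This is symmetric in $u,v$, and

$$dh_+h_+^{-1}-dh_-h_-^{-1}=B(\theta(\zeta),\cdot).$$

In particular $B\in\mathcal C\otimes\mathfrak h^{(1)}$. Write $B=B_+-B_-$ with $B_+\in\mathcal C_+\otimes\mathfrak h^{(1)}$ and $B_-\in\zeta^{-1}\mathcal C_-\otimes\mathfrak h^{(1)}$. The $\mathfrak h$-valued form

$$A=B_+(\theta(\zeta),\cdot)-dh_+h_+^{-1}=B_-(\theta(\zeta),\cdot)-dh_-h_-^{-1}$$

is holomorphic on the Riemann sphere and hence independent of $\zeta$. We have $d\theta(\zeta)=dh_+h_+^{-1}\wedge\theta(\zeta)$, and $B_+$ is symmetric. Therefore $d\theta^i+A\wedge\theta^i=0$ for $i=0,1$. These two equations determine $A$ uniquely.

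For real $t$, the map $(Z_+,Z_-)\mapsto(Z_-^*,Z_+^*)$ preserves (5). It replaces $h_\pm(\zeta)$ by $\sigma h_\mp(\varepsilon/\bar\zeta)\sigma^{-1}$, and its fixed point set is $U=\{q_1=\sigma q_0\}$. On $U$ we obtain $\theta^1=\sigma\theta^0$, and then $A$ commutes with $\sigma$ by uniqueness. Thus $\nabla=d+A$ is a hypercomplex connection on $U$, with holonomy algebra contained in $\mathfrak h^\sigma$.

*Step 4: the holonomy.* Let $b_j(q)$ and $c_j(q)$ be the Fourier coefficients of $D^2\xi$ and $D^3\xi$ along $q_0+\zeta q_1$. Evaluating $A$ at $\zeta=0$ shows that, to first order in $t$, it is the sum of $t\,b_0(dq_0,\cdot)$ and an exact form. We have $db_0=c_0(dq_0)+c_{-1}(dq_1)$, and the $c_j$ are symmetric. Hence $\mathcal R=-t\,c_{-1}+O(t^2)$, and at $q=(p_0,p_1)$ we get

$$\nabla_a^k\mathcal R=-t\,\phi_k(a)+O(t^2).$$

Finitely many values of the periods generate $\mathfrak h$, and generating $\mathfrak h$ is an open condition. So the holonomy algebra equals $\mathfrak h^\sigma$ for small $t\ne0$.

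*Step 5: the homogeneous case.* Now $D\Phi_t(v)v=\Phi_t(v)$ and $D^2\Phi_t(v)(v,\cdot)=0$. The first identity gives

$$h_+Z_+=h_-Z_-=x(\zeta)=x_0+\zeta x_1.$$

On $U$ we have $x_1=\sigma x_0$, and $x_0,x_1$ are close to $p_0,p_1$.

The second identity gives $B(x(\zeta),\cdot)=0$. Hence $C=B_+(x(\zeta),\cdot)=B_-(x(\zeta),\cdot)$ is independent of $\zeta$. Differentiating $x(\zeta)=h_+Z_+$, we find

$$\nabla x(\zeta)=\theta(\zeta)+C\,\theta(\zeta).$$

It remains to show that $C=0$. Evaluation at $\infty$ shows that $-C$ is the coefficient of $\zeta^{-1}$ in $B(x_1,\cdot)$.

Denote $\partial/\partial\zeta$ by a prime. Since $\Phi_t$ does not depend on $\zeta$, we have $h_+Z_+'=h_-Z_-'$, and this function is constant. Letting $\zeta\to\infty$ in $x_1=h_-'Z_-+h_-Z_-'$ identifies the constant as $x_1$. Consequently

$$B(x_1,\cdot)=h_+'h_+^{-1}-h_-'h_-^{-1}.$$

The right-hand side has no $\zeta^{-1}$-term, because $h_-'=O(\zeta^{-2})$. Thus $C=0$. □

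Hypercomplex and quaternionic manifolds are real analytic, since they are recovered from their twistor spaces; see [5, 21]. For $\varepsilon=-1$, the next theorem therefore covers all hypercomplex manifolds. Applied to subalgebras of $\mathfrak{sp}(p,q)$, it covers all pseudo-hyperkähler manifolds.

**Theorem 6** *The algebra $\mathfrak h^\sigma$ is the holonomy algebra of a real analytic hypercomplex connection if and only if there are homogeneous polynomial maps $\phi_k:\mathbb C^2\to\mathfrak h^{(k+2)}$ of degree $k$, $k\geq0$, whose values generate $\mathfrak h$.*

***Proof*** Necessity follows from Lemma 3 and Theorem 4. Conversely, finitely many of the $\phi_k$ suffice to generate $\mathfrak h$. Write $\phi_k(a)=\sum_ja_0^{k-j}a_1^j\phi_{k,j}$ and put

$$\xi(\zeta,v)=\sum_{k}\sum_{j=0}^k\binom kj^{-1}\frac{\phi_{k,j}(v,\dots,v)}{(k+3)!\;\zeta^{j+1}}.$$

Then $D\xi\in\mathfrak h$, and the periods of $\xi$ for $p_0=0$ are the given $\phi_k$. Now apply Theorem 5. □

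## 4 Some Algebraic Background

**Definition 7** Let $\mathbb E\subseteq\mathbb V$ be a plane. A *null datum* on $\mathbb E$ is a sequence of homogeneous polynomial maps $\phi_k:\mathbb E^*\to S^{k+3}\mathbb V^*\otimes\mathbb V$ of degree $k$, $k\geq0$, satisfying (1). It *lies in* $\mathfrak h$ if each $\phi_k$ maps to $\mathfrak h^{(k+2)}$. It is *convergent* if $\|\phi_k\|\le C^{k+1}k!$ for some $C$. A finite sequence $(\phi_0,\dots,\phi_d)$ satisfying (1) is a null datum *of order $d$*.

**Lemma 8** *Let $\mathbb E$ have the basis $p_0$, $p_1=\sigma p_0$, and identify $\mathbb E^*$ with $\mathbb C^2$ by $a_i=a(p_i)$. Every convergent null datum on $\mathbb E$ that lies in $\mathfrak h$ is the sequence of periods of a homogeneous $\xi$ with $D\xi\in\mathfrak h$.*

***Proof*** We first check that the periods of any homogeneous $\xi$ satisfy (1). Along $p_0+\zeta p_1$ we have

$$\iota_{p_1}D^{k+3}\xi=\partial_\zeta D^{k+2}\xi,\qquad \iota_{p_0}D^{k+3}\xi=-(k+1)D^{k+2}\xi-\zeta\,\partial_\zeta D^{k+2}\xi.$$

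The second identity is Euler's. Integration by parts in (4) gives (1).

Choose a complement $\mathbb F$ of $\mathbb E$ and write $v=\pi_0p_0+\pi_1p_1+z$ with $z\in\mathbb F$. Expand the given datum as $\phi_k(a)=\sum_ja_0^{k-j}a_1^j\phi_{k,j}$, and put

$$\xi(v)=\sum_{k\geq0}\sum_{j=0}^k\binom kj^{-1}\frac{\phi_{k,j}(z,\dots,z)}{(k+3)!\;\pi_0^{k-j+1}\pi_1^{j+1}}.$$

This series converges for $|z|<c\min(|\pi_0|,|\pi_1|)$ with some $c>0$, and it is homogeneous. Its periods agree with the $\phi_k$ on arguments in $\mathbb F$. By (1) and induction on $k$, they agree everywhere.

Let $m$ be a linear functional on $\mathfrak{gl}(\mathbb V)$ vanishing on $\mathfrak h$. The function $f=m(D\xi)$ has degree zero and contains only negative powers of both $\pi_0$ and $\pi_1$. Hence

$$f=\sum_{i,j\geq0} f_{ij}(z)\,\pi_0^{-i-1}\pi_1^{-j-1},\qquad \deg f_{ij}=i+j+2.$$

Applying $m$ to the values of (4) on $\mathbb F$ recovers the $f_{ij}$ up to nonzero factors. As the datum lies in $\mathfrak h$, we conclude that $f=0$. □

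Let $S$ and $S_{\mathbb E}$ be the symmetric algebras of $\mathbb V$ and $\mathbb E$. The *symbol module* of $\mathfrak h$ is

$$\mathcal M=\bigoplus_{j\ge0}\mathcal M_j,\qquad\mathcal M_j=(\mathfrak h^{(j-1)})^*,$$

where $v\in\mathbb V$ acts by the transpose of $\iota_v$. It is the quotient of the free module $S\otimes\mathbb V^*$ by the submodule generated by the annihilator of $\mathfrak h$. In particular $\mathcal M_1=\mathfrak h^*$.

Let $\mathcal M'\subseteq\mathcal M$ be the largest submodule of Krull dimension at most $2$, and put

$$\mathfrak h_\infty=\{X\in\mathfrak h:\ m(X)=0\text{ for all }m\in\mathcal M'_1\}.$$

This is an ideal, since the connected group of $\mathfrak h$ acts compatibly on $S$ and $\mathcal M$ and preserves $\mathcal M'$.

To a null datum in $\mathfrak h$ we associate the map

$$\hat\phi:\mathcal M\to S_{\mathbb E},\qquad\hat\phi(m)=\frac{(-1)^k}{k!}\langle m,\phi_k\rangle\quad\text{for }m\in\mathcal M_{k+3},$$

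which is zero in degrees at most $2$. The relations (1) say precisely that $\hat\phi$ is $S_{\mathbb E}$-linear. A functional $m\in\mathfrak h^*$ vanishes on all values of the datum if and only if $\hat\phi(Sm)=0$.

**Lemma 9** *There are an integer $d\geq 0$ and a nonempty Zariski open set $\Omega$ of planes such that every $\mathbb E\in\Omega$ has the following properties.*

*(a) In a minimal presentation of the graded $S_{\mathbb E}$-module $\mathcal M$, all relations have degree at most $d+3$.*

*(b) $S=\operatorname{Ann}\mathcal M'+S_{\mathbb E}\,S_{\le d+2}$.*

***Proof*** The degrees of the minimal relations are the degrees occurring in the Koszul homology $H_1(e_0,e_1;\mathcal M)$, where $e_0,e_1$ is a basis of $\mathbb E$. Choose $e_0$ outside the nonmaximal associated primes of $\mathcal M$, and $e_1$ outside those of $\mathcal M/e_0\mathcal M$. Then this homology is supported at the origin and hence finite-dimensional. Such pairs are Zariski dense. By generic freeness [11, Section 14.2], the dimensions of the graded pieces of the homology are constant on a nonempty Zariski open set of pairs. This gives (a).

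The zero set of $\operatorname{Ann}\mathcal M'$ is a cone of dimension at most $2$ in $\mathbb V^*$. For generic $\mathbb E$ it meets the annihilator of $\mathbb E$ at most in the origin. So $S_{d+3}\subseteq\operatorname{Ann}\mathcal M'+\mathbb ES$ for large $d$. For fixed $d$ this condition is open in $\mathbb E$, and it implies (b) by induction on the degree. □

We fix such $d$ and $\Omega$ from now on.

**Proposition 10** *Let $\mathbb E\in\Omega$, and let $(\phi_0,\dots,\phi_d)$ be a null datum of order $d$ on $\mathbb E$ that lies in $\mathfrak h$.*

*(i) For every extension to a null datum in $\mathfrak h$, the values of the extension and the values of $\phi_0,\dots,\phi_d$ span the same subspace of $\mathfrak h/\mathfrak h_\infty$.*

*(ii) There is a convergent extension in $\mathfrak h$ whose values span a space containing $\mathfrak h_\infty$.*

***Proof*** If $m\in\mathcal M'_1$, then $Sm=S_{\mathbb E}S_{\le d+2}\,m$ by Lemma 9 (b). So whether $\hat\phi(Sm)$ vanishes is decided in degrees at most $d+3$. This proves (i).

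For (ii), put $\mathcal M^j=S_{\mathbb E}\mathcal M_{\le j}$ and let $j\ge d+3$. By Lemma 9 (a), the module $\mathcal M^j$ is presented in degrees at most $j$, and $\mathcal M$ is the direct sum of $\mathcal M^j$ and a free $S_{\mathbb E}$-module with generators of degree greater than $j$. In particular, the given datum extends to an $S_{\mathbb E}$-linear map $\hat\phi$ on $\mathcal M$ of degree $-3$.

Among all such extensions, choose one for which

$$K=\{m\in\mathfrak h^*:\hat\phi(Sm)=0\}$$

has minimal dimension. Choose $j\geq d+3$ so large that $K$ is cut out by the conditions in degrees at most $j$.

Suppose that $m\in K$ does not lie in $\mathcal M'$. Then $Sm$ is not finitely generated over $S_{\mathbb E}$, so it has nonzero image in the free module $\mathcal M/\mathcal M^j$. Hence some $S_{\mathbb E}$-linear map $\psi:\mathcal M/\mathcal M^j\to S_{\mathbb E}$ of degree $-3$ is nonzero on $Sm$. Replacing $\hat\phi$ by $\hat\phi+\psi$ makes $K$ strictly smaller, which is a contradiction. Thus $K\subseteq\mathcal M'_1$. The values of any datum that agrees with $\hat\phi$ on $\mathcal M^j$ therefore span a space containing $\mathfrak h_\infty$.

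It remains to find a convergent datum among these. Extend a basis $e_0,e_1$ of $\mathbb E$ to a basis of $\mathbb V$. The *transversal degree* of a monomial of $S\otimes\mathbb V^*$ is its degree in the added basis vectors. Choose a monomial order that compares transversal degrees first, and a Gröbner basis of the relations of $\mathcal M$; see [11, Chapter 15]. The standard monomials form a basis of $\mathcal M$. Reduction never raises the transversal degree, so those of transversal degree at most $i$ form a basis of $\mathcal M^i$.

For $i>j$, the quotient $\mathcal M^i/\mathcal M^{i-1}$ is free over $S_{\mathbb E}$. A basis is given by the standard monomials $\mu$ of degree $i$ that do not involve $e_0,e_1$. Every standard monomial of transversal degree $i$ has the form $e_0^\alpha e_1^\beta\mu$, and these standard monomials span the quotient. By freeness, all monomials of this form are standard. The standard monomials of transversal degree greater than $j$ thus span an $S_{\mathbb E}$-submodule complementary to $\mathcal M^j$. We redefine $\hat\phi$ to be zero on this complement.

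Since $\hat\phi(e_0^\alpha e_1^\beta\mu)=e_0^\alpha e_1^\beta\hat\phi(\mu)$, the map $\hat\phi$ is now bounded on the standard monomials, with respect to the $\ell^1$-norm on $S_{\mathbb E}$. The finitely many comparisons of monomials within the Gröbner basis are realized by a weight vector. Exponentiating a large multiple of it gives a weighted $\ell^1$-norm in which the leading term of each basis element dominates the sum of its other terms. Reduction does not increase this norm.

Hence each monomial of degree $i$ is a combination of standard monomials whose coefficients have $\ell^1$-norm at most $C^{i+1}$, for a fixed $C$. It follows that $\|\phi_k\|\le C_1^{k+1}k!$ for some $C_1$. □

We record how to find elements of $\mathfrak h_\infty$. Suppose that $D\xi\in\mathfrak h$ for a holomorphic map $\xi$ on $\mathbb V$. If $P\in S$ is homogeneous of degree $r$ and $m\in\mathfrak h^*$, then $P(\partial)\,m(D\xi)=\langle Pm,D^{r+1}\xi\rangle$. Consequently, for $m\in\mathcal M'_1$ and $\lambda\in\mathbb V^*$,

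$$m(D\xi)=c\,e^{\lambda}\ \text{ with }c\neq0\quad\Longrightarrow\quad\lambda\text{ lies in the zero set of }\operatorname{Ann}\mathcal M'. \tag{7}$$

This zero set has dimension at most $2$.

## 5 The Holonomy of Grassmann and Quaternionic Structures

Let $\dim\mathbb V=n+2\ge4$. We treat Grassmann structures ($\varepsilon=1$) and quaternionic structures ($\varepsilon=-1$) together. In both cases, $\mathcal T$ now denotes the complex standard tractor bundle with fiber $(\mathbb V,\sigma)$. The subbundle $E\subseteq\mathcal T$ is $\sigma$-stable of complex rank $2$, and the tractor curvature satisfies $\kappa E=0$.

Let $U\to M$ be the bundle of all $x_0\in E$ such that $x_0$ and $x_1=\sigma x_0$ are independent. We regard $x_0,x_1$ as tautological sections of the pullback of $\mathcal T$.

**Lemma 11** *(i) The pullback of the tractor connection, together with $\theta^0=\nabla x_0$, is a hypercomplex connection on $U$. It has the same holonomy algebra as the tractor connection.*

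*(ii) Conversely, consider a hypercomplex connection that preserves a volume form on $\mathcal T$. Suppose that $\theta^0=\nabla x_0$ with $x_0$ and $\sigma x_0$ independent. Then it locally arises as in (i).*

***Proof*** (i) The tractor connection induces an isomorphism $TM\otimes\mathbb C\cong\operatorname{Hom}(E,\mathcal T/E)$, so $\theta^0$ is an isomorphism. Moreover $d^\nabla\theta^0=\kappa x_0=0$. Pulling back along a fiber bundle does not change the holonomy algebra.

(ii) Let $E$ be the span of $x_0$ and $x_1=\sigma x_0$. From $\kappa x_i=d^\nabla\theta^i=0$ and the symmetry of $\mathcal R$, we see that $\mathcal D=\mathbb C^2\otimes E$ inserts trivially into $\kappa$. Since $\nabla x_i=\theta^i$, the bundle $E$ is parallel along $\mathcal D$. As the connection is torsion-free, $\mathcal D$ is the complexification of an involutive distribution.

Thus $(\mathcal T,\nabla,E)$ descends to a local leaf space $M$, and $\nabla$ induces an isomorphism $TM\otimes\mathbb C\cong\operatorname{Hom}(E,\mathcal T/E)$. The connection form on the bundle of adapted unimodular frames is therefore a Cartan connection, and $\kappa E=0$.

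Let $\{X^i\}$ be a basis of $\operatorname{Hom}(E,\mathcal T/E)$ with dual basis $\{Z_i\}$ of $\operatorname{Hom}(\mathcal T/E,E)$. Normality means that $\sum_i[Z_i,\kappa(X,X^i)]=0$ for all $X$; see [9, Lemma 3.1.11]. Here $\kappa(X,X^i)Z_i=0$, because $\kappa E=0$. The sum $\sum_iZ_i\kappa(X,X^i)$ is given by the contraction of $\mathcal R$ over its upper index and one lower index. By symmetry this contraction is $\operatorname{tr}\mathcal R(u,v)$, which vanishes because a volume form is parallel. □

We will use the following observation. Let $\mathfrak h^\sigma$ be the holonomy algebra. Trivialize $\mathcal T$ by parallel transport along the rays from a point of $U$. The connection form then takes values in $\mathfrak h^\sigma$ and vanishes at that point, where consequently $dx_i=\theta^i$. Hence:

$(*)$ On every neighborhood of the point, the planes $\operatorname{span}(x_0,x_1)\subseteq\mathbb V$ form a Zariski dense set.

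**Theorem 12** *For $\mathfrak h\subseteq\mathfrak{sl}(\mathbb V)$, the following are equivalent.*

*(i) $\mathfrak h^\sigma$ is the holonomy algebra of a real analytic Grassmann structure (if $\varepsilon=1$) or of a quaternionic structure (if $\varepsilon=-1$).*

*(ii) On every plane $\mathbb E$ in some nonempty Zariski open set, there is a null datum of order $d$ that lies in $\mathfrak h$ and whose values generate $\mathfrak h/\mathfrak h_\infty$.*

*In particular, (i) holds whenever $\mathfrak h=\mathfrak h_\infty$.*

***Proof*** Assume (i), and work in the trivialization above. At a point of $U$, put $\mathbb E=\operatorname{span}(x_0,x_1)$, identify $\mathbb E^*$ with $\mathbb C^2$ by $a_i=a(x_i)$, and let $\phi_k(a)=\nabla^k_a\mathcal R$. By Lemma 3, $\phi_k(a)\in\mathfrak h^{(k+2)}$.

We have $\iota_{x_i}\mathcal R=0$ and $\nabla_ax_i=a_i\operatorname{id}$. Applying $\nabla_a^k$ to the first identity gives

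$$\iota_{x_i}\phi_k(a)+k\,a_i\,\phi_{k-1}(a)=0.$$

So $(\phi_k)$ is a null datum in $\mathfrak h$. Its values generate $\mathfrak h$ by Theorem 4. If $\mathbb E\in\Omega$, then Proposition 10 (i) shows that the values of $\phi_0,\dots,\phi_d$ generate $\mathfrak h/\mathfrak h_\infty$.

By $(*)$, the planes carrying a generating datum of order $d$ are thus Zariski dense. They form a constructible set by Chevalley's theorem, so they contain a nonempty Zariski open set. This is (ii).

Conversely, assume (ii). The $\sigma$-stable planes are Zariski dense, so one of them lies in $\Omega$ and carries a datum as in (ii). It has a basis of the form $p_0,\sigma p_0$. By Proposition 10 (ii), the datum extends to a convergent one whose values generate $\mathfrak h$. By Lemma 8, this extension is the sequence of periods of a homogeneous $\xi$ with $D\xi\in\mathfrak h$. Theorem 5 and Lemma 11 (ii) now give (i). □

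Condition (ii) is a rank condition on the generic solution of a finite linear system. It does not involve $\sigma$, so the answer depends only on the complexified algebra.

For the explicit results we use a theorem of É. Cartan; see [15]. If $\mathfrak k\subseteq\mathfrak{gl}(\mathbb W)$ is an irreducible complex Lie algebra with $\mathfrak k^{(2)}\ne0$, then $\mathfrak k$ is one of

$$\mathfrak{gl}(\mathbb W),\quad\mathfrak{sl}(\mathbb W),\quad\mathfrak{sp}(\mathbb W)\oplus\mathbb C,\quad\mathfrak{sp}(\mathbb W). \tag{8}$$

**Corollary 13** *The completely reducible holonomy algebras of smooth Grassmann and quaternionic structures are exactly the direct sums of algebras from the following table. Each summand acts on its own summand of the tractor representation, and a trivial representation may be added.*

| Grassmann | Quaternionic |
|---|---|
| $\mathfrak{sl}(k,\mathbb R)$ on $\mathbb R^k$, $k\ge3$ | $\mathfrak{sl}(k,\mathbb H)$ on $\mathbb H^k$, $k\ge2$ |
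| $\mathfrak{sp}(2k,\mathbb R)$ on $\mathbb R^{2k}$, $k\ge2$ | $\mathfrak{sp}(p,q)$ on $\mathbb H^{p+q}$, $p+q\ge2$ |
| $\mathfrak{sl}(k,\mathbb C)$ on $\mathbb C^k$, $k\ge3$ | $\mathfrak{sl}(k,\mathbb C)$ on $\mathbb H^k$, $k\ge3$ |
| $\mathfrak{sp}(2k,\mathbb C)$ on $\mathbb C^{2k}$, $k\ge2$ | $\mathfrak{sp}(2k,\mathbb C)$ on $\mathbb H^{2k}$, $k\ge2$ |

***Proof*** Decompose $\mathbb V=\bigoplus\mathbb V_i$ into irreducible $\mathfrak h$-modules, and let $\mathcal R\in\mathfrak h^{(2)}$. For $u\in\mathbb V_i$ and $w\in\mathbb V_j$ with $i\ne j$, we have

$$\mathcal R(u,v)w=\mathcal R(w,v)u\in\mathbb V_i\cap\mathbb V_j=0.$$

Hence $\mathcal R=\sum\mathcal R_i$ with $\mathcal R_i\in S^3\mathbb V_i^*\otimes\mathbb V_i$. Each $\mathcal R_i$ lies in $\mathfrak h^{(2)}$, since its values are values of $\mathcal R$.

By the Ambrose–Singer theorem, $\mathfrak h$ is spanned by the values of parallel transports of the curvature. So $\mathfrak h=\bigoplus\mathfrak h_i$ with $\mathfrak h_i\subseteq\mathfrak{sl}(\mathbb V_i)$. By (8), each nonzero $\mathfrak h_i$ is $\mathfrak{sl}(\mathbb V_i)$ or $\mathfrak{sp}(\mathbb V_i)$.

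If $\dim\mathbb V_i=2$, then by $(*)$ the plane $E$ projects onto $\mathbb V_i$ on a dense subset of $U$. Since the curvature annihilates $E$, its component $\mathcal R_i$ vanishes identically, and $\mathfrak h_i=0$. Finally, $\sigma$ either preserves a nontrivial summand or interchanges it with another one. This gives the table.

Conversely, let $\mathfrak h$ be such a sum and let $m\in\mathcal M'_1$. Each $\mathfrak h_i$ is spanned by the rank-one elements $w\otimes\lambda$ it contains, and we may restrict to generic $\lambda\in\mathbb V_i^*$. As $\dim\mathbb V_i\ge3$, applying (7) to $\xi=e^\lambda w$ shows that $m$ vanishes on these elements. Thus $\mathfrak h=\mathfrak h_\infty$, and Theorem 12 applies. □

The torsion-free Fefferman-type spaces of [13] correspond to the presence of a trivial summand of dimension one.

**Corollary 14** *For every real vector space $W\neq0$ and every subalgebra $\mathfrak k\subseteq\mathfrak{sl}(W)$, the algebra*

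$$\mathfrak k\ltimes\operatorname{Hom}(\mathbb R^3,W)\subseteq\mathfrak{sl}(W\oplus\mathbb R^3)$$

*is the holonomy algebra of a Grassmann structure.*

***Proof*** Let $\mathfrak h$ be the complexification, let $m\in\mathcal M'_1$, and write the points of $\mathbb V$ as $(w,y)$. Let $\lambda\in(\mathbb C^3)^*$ be generic. Applying (7) to $\xi=e^{\lambda(y)}w_0$ with $w_0\in W$ shows that $m$ vanishes on $\operatorname{Hom}(\mathbb R^3,W)$.

For $X\in\mathfrak k$ and $\xi=e^{\lambda(y)}Xw$, we have $D\xi=e^{\lambda(y)}(X+Xw\otimes\lambda)$. Hence $m(D\xi)=m(X)e^{\lambda}$, and (7) gives $m(X)=0$. Thus $\mathfrak h=\mathfrak h_\infty$. □

## 6 The Holonomy of Path Geometries

Consider a path geometry in the sense of [13] on a connected manifold of dimension $2n+1$, $n\ge2$, with vertical distribution $V$. Its torsion is arbitrary. Its real standard tractor bundle $\mathcal T$ has rank $n+2$ and contains subbundles $\mathcal T^1\subseteq\mathcal T^2$ of ranks $1$ and $2$. By [13, Lemma 14 (i)], the normal curvature satisfies

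$$\kappa\,\mathcal T^1=0,\qquad\kappa(V,\cdot)\,\mathcal T^2=0,\qquad\kappa(V,V)=0, \tag{9}$$

and it vanishes on pairs of vectors in the tautological distribution.

Let $U$ be the bundle of bases $(x_0,x_1)$ of $\mathcal T^2$ with $x_0\in\mathcal T^1$. The forms $\theta^i=\nabla x_i$ correspond to the first two columns of the Cartan connection. They form a coframe on $U$, and $\ker\theta^0$ projects onto $V$. By (9), we may write

$$\kappa(X,Y)=\mathcal R(\theta^0X,\theta^1Y)-\mathcal R(\theta^0Y,\theta^1X)+\mathcal S(\theta^0X,\theta^0Y)$$

with $\mathcal S$ skew-symmetric. The first part of the next lemma is a tractor version of the symmetry of the Douglas tensor; compare [10].

**Lemma 15** *The tensor $\mathcal R$ is a section of $S^3\mathcal T^*\otimes\mathcal T$ and annihilates $\mathcal T^2$. The tensor $\mathcal S$ satisfies the first Bianchi identity and has vanishing Ricci contraction.*

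***Proof*** That $\mathcal R$ annihilates $\mathcal T^2$ is part of (9). From $d^\nabla\theta^0=\kappa x_0=0$ we get $\kappa\wedge\theta^0=0$. This gives the Bianchi identity for $\mathcal S$ and the relation $\mathcal R(a,u)b=\mathcal R(b,u)a$.

Next, $d^\nabla\theta^1=\kappa x_1$ involves only $\theta^0\wedge\theta^0$. Since $\theta^0$ is covariantly closed, $\kappa\wedge\theta^1=d^\nabla(\kappa x_1)$ vanishes whenever two of its arguments lie in $\ker\theta^0$. This gives $\mathcal R(a,u)v=\mathcal R(a,v)u$. The two relations together make $\mathcal R$ totally symmetric.

As $\kappa$ vanishes on the tautological distribution, normality reduces to $\sum_i[Z_i,\kappa(X,X^i)]=0$; see the proof of [13, Proposition 15]. In terms of matrix units, the pairs $(X^i,Z_i)$ are $(e_{j1},e_{1j})$ for $j\ge2$ and $(e_{j2},e_{2j})$ for $j\ge3$. By (9), all products $\kappa(X,X^i)Z_i$ vanish. For $X\in\ker\theta^1$, the first row of the remaining sum $\sum_iZ_i\kappa(X,X^i)$ is the Ricci contraction of $\mathcal S$. □

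**Theorem 16** *Suppose that the holonomy algebra of a smooth path geometry acts irreducibly on $\mathbb R^{n+2}$. Then either the geometry is locally the path geometry of a projective structure, or its holonomy algebra is one of*

$$\mathfrak{sl}(n+2,\mathbb R),\qquad\mathfrak{sp}(n+2,\mathbb R),\qquad\mathfrak{sl}(\tfrac n2+1,\mathbb C)\ \ (n\ge4),\qquad\mathfrak{sp}(\tfrac n2+1,\mathbb C)\ \ (n\geq6),$$

*whenever these are defined. Each of these algebras occurs for a path geometry that is not projective.*

***Proof*** If $\mathcal R$ vanishes identically, then $\kappa(V,\cdot)=0$. In this case the geometry is locally the correspondence space of a projective structure [8].

Otherwise, let $\mathfrak h$ be the complexified holonomy algebra, acting on $\mathbb V=\mathbb C^{n+2}$. By Lemma 15, $\mathfrak h^{(2)}\ne0$. If $\mathbb V$ is irreducible, then (8) and $\mathfrak h\subseteq\mathfrak{sl}(\mathbb V)$ give the first two algebras.

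If $\mathbb V$ is reducible, then $\mathbb V=\mathbb V_1\oplus\sigma\mathbb V_1$ with $\mathbb V_1$ irreducible. As in the proof of Corollary 13, $\mathcal R$ splits into two components in $\mathfrak h^{(2)}$, which are conjugate to each other. By (8), the projection of $\mathfrak h$ to $\mathfrak{gl}(\mathbb V_1)$ is $\mathfrak s$ or $\mathfrak s\oplus\mathbb C$, where $\mathfrak s$ is $\mathfrak{sl}(\mathbb V_1)$ or $\mathfrak{sp}(\mathbb V_1)$. The intersection $\mathfrak h\cap\mathfrak{gl}(\mathbb V_1)$ is a nonzero trace-free ideal of this projection, so it equals $\mathfrak s$.

To exclude a center, we show that all curvature values are trace-free on $\mathbb V_1$. For $\mathcal R$ this holds because its components take values in $\mathfrak h\subseteq\mathfrak{sl}(\mathbb V)$. For $\mathcal S$, let $\Pi$ be the projection onto $\mathbb V_1$. It commutes with $\mathfrak h$, so the Bianchi identity gives

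$$\Pi\,\mathcal S(a,b)c=-\mathcal S(b,c)\Pi a-\mathcal S(c,a)\Pi b.$$

The trace over $c$ vanishes by Lemma 15. By the Ambrose–Singer theorem, $\mathfrak h$ is the sum of $\mathfrak s$ and its conjugate. The argument for $(*)$ applies to the present bundle $U$, and it excludes $\dim\mathbb V_1=2$ as in Corollary 13. This leaves the last two algebras.

By Corollary 13, each of the four algebras is the holonomy algebra of a Grassmann structure. Its correspondence space is a torsion-free path geometry with the same holonomy algebra [9, Subsection 4.4.5]. There $\mathcal R\ne0$, so this path geometry is not projective. □

The irreducible holonomy algebras of projective structures are listed by Armstrong [4]. Together with his list, Theorem 16 gives the irreducible holonomy algebras of all path geometries on $\mathcal PTN$ with $\dim N\geq3$.

***Remark 17*** The restriction to torsion-free structures in Theorem 12 and Corollary 13 is essential. The Fefferman-type construction on path geometries is normal [13, Proposition 15]. It therefore realizes the holonomy algebra of any path geometry as that of an almost Grassmann structure of type $(2,n+1)$, acting on $\mathbb R^{n+2}\oplus\mathbb R$. Starting from a projective structure with orthogonal holonomy [4], one obtains an algebra that does not appear in Corollary 13.
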